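\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\noindent{\bf Proof:} }{\hspace*{\fill}$\Box$\vspace{2mm}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\dist}{dist}

\title{\LARGE\bf Non-crossing Connectors with No Cross and with One Cross}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given regions $R_1,\ldots,R_n$ and disjoint finite sets $P_i\subset R_i$, the non-crossing connectors problem asks for pairwise disjoint arc-connected sets $\gamma_i$ with $P_i\subset\gamma_i\subset R_i$. Kratochv\'{\i}l and Ueckerdt showed that these always exist for pseudo-disks in the plane, and that the problem is NP-complete for convex polygons with at most $8$ corners whose boundaries pairwise meet at most four times.

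We prove that connectors exist for arbitrary connected open sets on an arbitrary surface, provided that no two of them cross. For simply connected regions this condition is also necessary for connectors to exist for all point sets. We then prove that one crossing pair makes the problem NP-complete, even if all regions but one are disks and the last is an ellipse, or if all are isosceles triangles with horizontal bases. This answers two questions of Kratochv\'{\i}l and Ueckerdt. Finally, we disprove a Helly-type conjecture of Silveira, Speckmann and Verbeek on paths in tubes.
\end{abstract}

\section{Introduction}

Many drawing and routing tasks ask us to join groups of points by curves that stay apart. This is always possible if the curves may go anywhere. It becomes a real question once each curve is confined to its own region. Two strips that form a plus sign, with points at their four ends, give the obvious obstruction. In this paper we show that crosses of this kind are the only source of difficulty, and that one of them already produces the full difficulty of the problem.

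\head{Related work.}
The problem was introduced by Kratochv\'{\i}l and Ueckerdt~\cite{KU}. Their main existence theorem gives connectors for all point sets when the regions are pseudo-disks. They also solve the case of axis-aligned rectangles, and they prove NP-completeness for $4$-intersecting convex polygons with at most $8$ corners and two boundary points per region. That reduction has crossing pairs in every gadget. They ask for the complexity when the regions are ellipses, or isosceles triangles with horizontal bases. Silveira, Speckmann and Verbeek~\cite{SSV} apply the pseudo-disk theorem to paths between vertical segments, and conjecture a Helly-type property for that variant. Van Goethem et al.~\cite{Painter} study a related question for two overlapping regions in a grid.

Other results on pseudo-disks have been extended to \emph{non-piercing} regions, including the existence of planar supports~\cite{RR} and the sweeping theorem~\cite{DGRR}. Raman and Singh~\cite{RS} construct supports for \emph{cross-free} subgraphs of a graph on an oriented surface, and show that non-piercing implies cross-free in the plane. Our notion of a cross is a topological counterpart of theirs. A support lets different sets share vertices and edges, whereas connectors must be disjoint, and we do not use these results.

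\head{Our results.}
Section~\ref{sec:problem} defines crosses. In Section~\ref{sec:free} we prove that connectors exist for every cross-free family of connected open sets on any surface. The regions may have holes and may share parts of their boundaries. The connectors can also avoid any obstacle that does not cut a single point set apart within its region. Two converses show that the hypothesis is the right one. In particular, in the setting of~\cite{KU}, connectors exist for all point sets if and only if the regions are non-piercing.

The step of pushing a curve around a point is taken from~\cite{KU}, and for non-piercing Jordan regions in the plane their proof needs little change. It relies on each new region having a point outside all earlier ones, and in our generality no such order need exist. We replace that point by a tree, which we grow within the same induction.

In Section~\ref{sec:hard} we prove NP-completeness when one pair of boundaries meets four times and every other pair at most twice. This holds for disks plus one ellipse, and for isosceles triangles with horizontal bases. The restrictions of~\cite{KU} on the point sets are kept. In Section~\ref{sec:tubes} a longer version of our gadget refutes the conjecture of~\cite{SSV}.

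\section{Regions and crosses}\label{sec:problem}

We study the following problem.

\medskip\noindent\textsc{Non-crossing Connectors}

\noindent\textbf{Given:} Regions $R_1,\ldots,R_n$ and pairwise disjoint finite sets $P_i\subset R_i$ of \emph{terminals}.

\noindent\textbf{Question:} Are there pairwise disjoint arc-connected sets $\gamma_i$ with $P_i\subset\gamma_i\subset R_i$?

\medskip
A \emph{surface} is a triangulated $2$-manifold without boundary, not necessarily compact or orientable. The arcs and trees that we construct are compact and piecewise linear, and a point counts as a tree. An \emph{open region} is a non-empty connected open subset of a surface. A \emph{closed region} is a compact connected subset of the plane bounded by finitely many disjoint simple closed curves, each polygonal or smooth. An \emph{obstacle} is a closed set $O$. It is \emph{harmless} if each $P_i$ lies in one component of $R_i\setminus O$.

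Closed regions $R,R'$ are \emph{non-piercing} if $R\setminus R'$ and $R'\setminus R$ are connected or empty. Two simply connected closed regions are \emph{$2$-intersecting} if their boundaries are disjoint, touch in one point, or cross in two points and meet nowhere else. Pairwise $2$-intersecting regions are \emph{pseudo-disks}. They are pairwise non-piercing.

\begin{definition}
A \emph{cross} of regions $R,R'$ is a pair of arcs $\alpha\subset R$ and $\beta\subset R'$ such that $\alpha$ and $\beta$ have exactly one common point and cross there, no end of $\alpha$ lies in $R'$, and no end of $\beta$ lies in $R$. A family is \emph{cross-free} if no two of its regions have a cross.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
\item Let $\alpha,\beta$ be a cross of simply connected regions $R,R'$. Then every curve in $R$ between the ends of $\alpha$ meets every curve in $R'$ between the ends of $\beta$.
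\item Let $R,R'$ be open regions and $O$ an obstacle. If a component of $R\setminus O$ and a component of $R'\setminus O$ have a cross, then so do $R$ and $R'$.
\item If $R,R'$ are the interiors of their closures and have a cross, then they have one in which the ends of $\alpha$ lie outside $\overline{R'}$ and the ends of $\beta$ lie outside $\overline{R}$.
\item The interiors of non-piercing closed regions have no cross.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Deform $\alpha$ within $R$ into the first curve, and then $\beta$ within $R'$ into the second, with ends fixed. The moving curve never passes through an end of the other one, so the intersection number modulo $2$ remains $1$.

(ii) Let $\alpha,\beta$ be a cross of the components $V,V'$. Follow $\alpha$ from the crossing in both directions to the first point outside $V'$. These two points lie on $\partial V'$ and not in $O$, so they are not in $R'$. Shorten $\beta$ in the same way.

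(iii) An end of $\alpha$ is not in $R'$, so there are points outside $\overline{R'}$ arbitrarily close to it. Redraw $\alpha$ to end at such a point, within a small disk that lies in $R$ and misses $\beta$. Treat all four ends in this way.

(iv) Otherwise (iii) gives a cross $\alpha,\beta$ of the closed regions $R,R'$. The open set $\{z:\dist(z,R)<\dist(z,R')\}$ contains the connected set $R\setminus R'$ and misses $R'$. Join the ends of $\alpha$ by a path in this open set. Join the ends of $\beta$ in the open set given by the reverse inequality. We obtain two closed curves in the plane whose only common point is a crossing, which is impossible.
\end{proof}

\section{Cross-Free Regions}\label{sec:free}

We first show how to attach one more point to a tree while keeping the other connectors out of its way.

\begin{lemma}\label{lem:insert}
Let $R$ be an open region that has no cross with any of the finitely many open regions $R_j$, $j\in J$. Let $\gamma_j\subset R_j$ be pairwise disjoint arcs and let $F$ be a finite set. Let $T\subset R$ be a tree that misses the arcs, and suppose that
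\begin{equation}\label{eq:root}
T\not\subset R_j\quad\text{or}\quad R\setminus F\subset R_j\qquad\text{for every }j\in J.
\end{equation}
Let $p\in R$ lie neither on $T$ nor on the arcs. Then there are an arc $\delta\subset R$ from $T$ to $p$ with no inner point in $T\cup F$, and pairwise disjoint arcs $\gamma_j'\subset R_j$ that miss $T\cup\delta$ and satisfy $\gamma_j'\cap F=\gamma_j\cap F$.
\end{lemma}
\begin{proof}
Consider the arcs in $R$ from $T$ to $p$ that have no inner point in $T\cup F$ and meet the $\gamma_j$ only in finitely many crossings. Choose such an arc $\delta$ with the fewest crossings. Call a component of some $\gamma_j\cap R$ a \emph{strand}.

The arc $\delta$ crosses no strand twice. If it did, we could replace its part between the first and the last crossing with that strand by a curve running closely alongside the strand. This curve has to cross the strand at most once and crosses nothing else. Removing loops would give a better arc. Likewise $\delta$ crosses no strand that contains an end of its arc $\gamma_j$, since we could lead $\delta$ around that end.

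Suppose that $\delta$ crosses $\gamma_j$ at $q$ and that $T$ contains a point $x\notin R_j$. We claim that the part $\delta[q,p]$ lies in $R_j$. Assume that it contains a point $y\notin R_j$, and let $\alpha$ be the arc from $x$ to $y$ in $T\cup\delta$. Let $\beta$ be the closure of the strand through $q$. By the previous paragraph both ends of $\beta$ lie outside $R$, and $q$ is the only common point of $\alpha$ and $\beta$. So $R$ and $R_j$ have a cross, a contradiction.

We now remove the crossings one by one, always taking the crossing $q$ nearest to $p$ along $\delta$. Let $q$ lie on $\gamma_j$. Replace a short piece of $\gamma_j$ around $q$ by a narrow detour that runs along one side of $\delta[q,p]$, around $p$, and back along the other side. If the detour is narrow enough, it lies in $R\setminus F$ and misses $T$, $\delta$ and the rest of the current arcs. It also lies in $R_j$, by the claim in the first case of~\eqref{eq:root} and directly in the second.
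\end{proof}

\begin{theorem}\label{thm:free}
For open regions $R_1,\ldots,R_n$ on a surface, consider the following statements.
\begin{enumerate}[label=(\alph*)]
\item The family is cross-free.
\item For all terminal sets and every harmless obstacle, there are non-crossing connectors that avoid the obstacle.
\item For all terminal sets there are non-crossing connectors.
\end{enumerate}
Then (a) implies (b) and (c), and the connectors can be taken to be arcs. If every region is the interior of its closure, then (a) and (b) are equivalent. If every region is simply connected, then all three are equivalent.
\end{theorem}
\begin{proof}
Clearly (b) implies (c). We prove that (a) implies (b) by induction on $n$, the case $n=0$ being trivial. Discard regions without terminals. By Lemma~\ref{lem:basic}(ii) we may replace each $R_i$ by the component of $R_i\setminus O$ that contains $P_i$. So in the induction step there is no obstacle, while the induction hypothesis allows one. Let $F=P_1\cup\dots\cup P_n$. We will use that deleting finitely many points does not disconnect an open region.

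For a tree $T$ put $S(T)=\{j:T\subset R_j\}$. Among all trees that are harmless obstacles and have $S(T)\neq\emptyset$, choose $T$ with $S=S(T)$ as small as possible. Such trees exist, for instance any point of $R_1\setminus F$. Note that $T$ misses $F$. We claim that
\begin{equation}\label{eq:same}
R_i\setminus F\subset R_j\qquad\text{for all }i,j\in S.
\end{equation}

Suppose instead that $p\in R_i\setminus(F\cup R_j)$. Apply the induction hypothesis to the regions $R_k$ with $k\notin S$ and the obstacle $T\cup\{p\}\cup\bigcup_{l\in S}P_l$. For these regions $T\not\subset R_k$, so Lemma~\ref{lem:insert} applies with $R=R_i$. It gives an arc $\delta\subset R_i$ from $T$ to $p$, and connectors for all $k\notin S$ that miss $T\cup\delta$. Let $e$ be the first point of $\delta$ outside $\bigcap_{l\in S}R_l$. Let $T'$ be $T$ together with the part of $\delta$ up to $e$. Then $T'$ misses $F$ and $i\in S(T')\subsetneq S$.

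The tree $T'$ is harmless. For $k\notin S$ this is shown by the connectors just found. For $l\in S$, all of $T'$ lies in $R_l$ except possibly the leaf $e$. Hence a path in $R_l$ that crosses $T'$ can be led around the part of $T'$ away from $e$, and $R_l\setminus T'$ is connected. This contradicts the choice of $T$ and proves~\eqref{eq:same}.

Now fix $i\in S$. By induction there are connectors $\gamma_j$ for all $j\neq i$ that avoid $T\cup P_i$. Condition~\eqref{eq:root} holds for $R=R_i$, by the definition of $S$ if $j\notin S$ and by~\eqref{eq:same} if $j\in S$. It remains true when $T$ grows. Apply Lemma~\ref{lem:insert} to the points of $P_i$ in turn, adding $\delta$ to $T$ each time. At the end $P_i$ lies in one component of $R_i\setminus\bigcup_{j\ne i}\gamma_j$, and we take for $\gamma_i$ an arc through $P_i$ in this component.

For the converses, let $\alpha,\beta$ be a cross of $R_1,R_2$. Let $P_1$ and $P_2$ be the ends of $\alpha$ and $\beta$, and leave the other terminal sets empty. If the regions are simply connected, then (c) fails by Lemma~\ref{lem:basic}(i). If they are the interiors of their closures, choose the cross as in Lemma~\ref{lem:basic}(iii). Let $U$ be a thin neighborhood of $\alpha\cup\beta$ that is an open disk. Its complement is a harmless obstacle. Join the four terminals to $\partial U$ by short disjoint arcs, those from $P_1$ missing $R_2$ and those from $P_2$ missing $R_1$. Connectors in $U$ would extend to two disjoint curves in a disk with alternating ends on its boundary. So (b) fails.
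\end{proof}

For regions with holes, (c) is weaker than (a). A bar laid radially across an annulus crosses it, but the connector of the annulus can go the other way round. With two disjoint bars (c) fails, although it holds for each pair of regions.

Next we pass to closed regions, where terminals may lie on the boundary. Part (ii) below contains the pseudo-disk theorem of~\cite{KU}.

\begin{corollary}\label{cor:closed}
\begin{enumerate}[label=(\roman*)]
\item Let $R_1,\ldots,R_n$ be pairwise non-piercing closed regions, possibly with holes, with no terminal on two boundaries. Then non-crossing connectors exist and can avoid any given harmless obstacle.
\item Let $R_1,\ldots,R_n$ be simply connected closed regions, any two of whose boundaries meet only in finitely many crossings. Then non-crossing connectors exist for all terminal sets if and only if the regions are pairwise non-piercing.
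\end{enumerate}
\end{corollary}
\begin{proof}
(i) Move each terminal $p\in P_i\cap\partial R_i$ into the interior along a short segment. Choose the segments to miss each other, the obstacle, the other terminals and the other boundaries. Paths in $R_i$ can be pushed off $\partial R_i$, so the obstacle is harmless for the interiors. Lemma~\ref{lem:basic}(iv) and Theorem~\ref{thm:free} give connectors in the interiors. Add to $\gamma_i$ the part of the segment from $p$ to its first point on $\gamma_i$. If another connector meets this part, then the segment lies in the interior of that connector's region. We push it around $p$ as in Lemma~\ref{lem:insert}.

(ii) After a homeomorphism the boundaries are polygonal. Suppose that the regions are non-piercing. Whenever $p\in P_i$ lies on $\partial R_j$ with $j\ne i$, cut a tiny square centered at $p$ out of $R_j$, using squares of different sizes. The boundaries through $p$ cross there, so for each pair of regions this only shifts a crossing point. Now (i) applies.

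Conversely, let $R,R'$ be piercing, so that their boundaries meet. Each component of $R\cap R'$ is a disk whose sides lie alternately on $\partial R$ and $\partial R'$. If every component had only two sides, then $R\setminus R'$ and $R'\setminus R$ would arise by cutting off disjoint caps, and would be connected. So some component has at least four sides. Join two of its sides on $\partial R'$ by an arc, and two sides on $\partial R$ by an arc crossing the first one once. Prolonging both arcs slightly gives a cross, and Lemma~\ref{lem:basic}(i) applies.
\end{proof}

\section{NP-Completeness with One Cross}\label{sec:hard}

One might hope that the problem stays tractable when only a few pairs of regions cross. This fails at the first step.

\begin{theorem}\label{thm:hard}
\textsc{Non-crossing Connectors} is NP-complete even if every $P_i$ consists of two points on $\partial R_i$, the boundaries of one pair of regions meet in four points, and all other pairs are $2$-intersecting. This holds in each of the following cases.
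\begin{itemize}
\item[(E)] One region is an ellipse and all others are disks.
\item[(T)] All regions are isosceles triangles with a horizontal base and the apex on top.
\end{itemize}
\end{theorem}

Membership in NP is proved in~\cite{KU} for regions given by the plane graph of their boundaries, which for these shapes can be computed in polynomial time. In our reduction, the crossing pair forces one connector through a long horizontal corridor. No other connector can then reach both sides of the corridor, so each of them carries one bit between its two terminals.

In case (E) we work with \emph{ovals}, by which we mean homothetic copies of the ellipse $x^2+100y^2\le1$. The map $(x,y)\mapsto(x,10y)$ turns them into disks at the end. Distinct ovals are $2$-intersecting.

\head{A coloring problem.}
We are given \emph{left} and \emph{right nodes}, each with a list $L(v)\subset\{1,2,3\}$. We are also given \emph{links} $(u,v,j)$, where $u$ is a left node, $v$ is a right node and $j$ is a color. A coloring from the lists is \emph{valid} if no link $(u,v,j)$ has both ends colored $j$.

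Deciding whether a valid coloring exists is NP-hard, by the following reduction from \textsc{3-SAT}. Indices and colors are taken modulo $3$. For each variable $x$ take right nodes $x_1,x_2,x_3$ with $L(x_j)=\{j,j+1\}$, where $j+1$ means true and $j$ means false. For each $x$ and $j$ add a left node $u$ with list $\{j,j+2\}$ and links $(u,x_j,j)$ and $(u,x_{j+1},j+2)$. It can be colored exactly when $x_j$ is true or $x_{j+1}$ is false. So the three copies of $x$ must agree. For each clause add a left node $u$ with list $\{1,2,3\}$. If its $j$-th literal is $x$, add the link $(u,x_j,j)$, and if it is $\neg x$, add $(u,x_{j-1},j)$. Then $u$ can take color $j$ exactly when this literal is true.

\head{Monotone curves.}
The next lemma draws curves one after another, each following its own boundary and the earlier curves. The same idea is used for monotone paths in~\cite{SSV}.

\begin{lemma}\label{lem:mono}
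Let $l_1,\ldots,l_N$ be continuous functions on an interval, let $J_1,\ldots,J_N$ be compact subintervals, and let $h_b\in J_b$. Suppose that $l_a(h_b)<l_b(h_b)$ whenever $a<b$ and $h_b\in J_a$. Then for all small $\varepsilon>0$ and large $\Lambda$ the functions
\[
f_b(t)=\max_{a\le b}\bigl(l_a(t)-\Lambda\dist(t,J_a)+(b-a)\varepsilon\bigr),\qquad t\in J_b,
\]
satisfy $f_b\ge l_b$, $f_b(h_b)=l_b(h_b)$, and $f_a<f_b$ on $J_a\cap J_b$ for $a<b$.
\end{lemma}
\begin{proof}
The two inequalities follow from the formula. At $t=h_b$ each term with $a<b$ is less than $l_b(h_b)$, by the choice of $\varepsilon$ if $h_b\in J_a$ and by the choice of $\Lambda$ otherwise.
\end{proof}

\head{The gadget.}
The gadget is described in the box $Z=[-200,200]\times[-20,20]$. It has three \emph{slots}. Slot $j$ has a line $x=\ell_j(y)$ and a height $h_j$, as follows.
\[
\begin{array}{l|rrrr}
 & y=-3 & y=h_1=0 & y=h_2=3 & y=h_3=4\\ \hline
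\ell_1(y)=-1-y & 2&-1&-4&-5\\
\ell_2(y)=0 & 0&0&0&0\\
\ell_3(y)=y-2 & -5&-2&1&2
\end{array}
\]
We use two properties of these numbers:
\begin{align}
\ell_{j+1}(y)&\ge\ell_j(y)+1 &&\text{for } j=1,2 \text{ and } y\ge h_j,\label{eq:next}\\
\ell_i(h_j)&\le\ell_j(h_j)-1 &&\text{for } i\notin\{j,j+1\}.\label{eq:other}
\end{align}

A \emph{wire in slot $j$} is a convex closed region that meets $Z$ in $\{x\ge l(y)\}$ for a function $l$ with $|l-\ell_j|\le\frac14$. One of its terminals is its \emph{tip} $(l(h_j),h_j)$. The other is its rightmost point at some height in $[-6,6]$.

Let $Q$ be the convex pentagon with corners $(1,-3)$, $(10,0)$, $(10,5)$, $(-\frac12,3)$, $(-2,0)$. A \emph{wall} is a convex closed region $C$ in the interior of $Z$ such that
\begin{enumerate}[label=(W\arabic*)]
\item $C$ contains $Q$,
\item the terminals of $C$ lie on $\partial C$, and they are the \emph{tip} $(1,-3)$ and a point with $y\ge6$,
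\item every point of $C$ with $y\ge4$ satisfies $x\ge y-1$.
\end{enumerate}
A \emph{gadget} consists of one wall and any number of wires with distinct tips. By \eqref{eq:next}, \eqref{eq:other}, (W1), (W3) and the first column of the table, none of its terminals in $Z$ lies on two boundaries.

\begin{lemma}\label{lem:sound}
For any non-crossing connectors of a gadget, there is a slot in which the connector of every wire has a point with $y\ge6$.
\end{lemma}
\begin{proof}
Otherwise choose in each slot $j$ a wire $R_j$, with left boundary $l_j$, whose connector lies in $\{y<6\}$. The connector of the wall contains an arc in $\{y\le 6\}$ from a point $s$ at height $6$ to $(1,-3)$. By (W3), $s$ is an interior point of all three wires. The point $(1,-3)$ is not in $R_1$. Let $e$ be the first point of the arc on the boundary of one of the three wires, say $e=(l_m(y),y)$. Then $e\in C\cap R_1\cap R_2\cap R_3$.

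If $y\ge h_m$, then $e\notin R_{m+1}$ by~\eqref{eq:next} for $m=1,2$, and $e\notin C$ by (W3) for $m=3$. Hence $y<h_m$. So $s$, the tip of $R_m$, the point $e$, and the other terminal of $R_m$ appear in this cyclic order on the boundary of the convex set $R_m\cap\{y\le6\}$. This set contains both the arc from $s$ to $e$ and the connector of $R_m$. They must therefore meet, a contradiction.
\end{proof}

\begin{lemma}\label{lem:complete}
Label each wire of a gadget \emph{up} or \emph{down}, so that for some $m$ all wires in slot $m$ are up. Label the wall up. Then there are pairwise disjoint $y$-monotone arcs in $Z$, one in each region, that lead from its tip to the line $y=5$ if it is up and to the line $y=-5$ if it is down.
\end{lemma}
\begin{proof}
Order the regions as follows: slots $m,\ldots,3$, then the wall, then slots $1,\ldots,m-1$. Within a slot, order the wires by their tips from left to right. For a region with its tip at height $h$, take the interval $[h,5]$ if it is up and $[-5,h]$ if it is down. The function of a wire is its left boundary. The function of the wall is the left boundary $\lambda$ of $Q$ on $[-3,5]$, extended by a constant.

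We check the hypothesis of Lemma~\ref{lem:mono}. Within a slot it holds by the order. Between slots it follows from~\eqref{eq:other}, except when slot $j+1$ precedes slot $j$. In that case $j+1=m$, and $h_j$ is not in the interval $[h_m,5]$. Only slots $1$ and $2$ can follow the wall, and $\lambda(0)=-2<-\frac54$ and $\lambda(3)=-\frac12<-\frac14$. At the tip of the wall $\lambda(-3)=1$, while the wires in slots $2$ and $3$ have values at most $\frac14$. Slot $1$ precedes the wall only if $m=1$, and then its interval is $[0,5]$.

Take $N\varepsilon\le\frac14$ and $\Lambda\ge1$, and use the curves $x=f_b(y)$. They stay in $Z$, so the curve of a wire lies in that wire. The right boundary of $Q$ is $\rho(y)=\min\{10,3y+10\}$. In the formula for the wall's curve, the terms from slots $1$, $2$, $3$ are at most $-\frac12$, $\frac12$, $y-\frac32$ respectively. These are below $\rho(y)$ on $[-3,5]$, so this curve lies in $Q\subset C$.
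\end{proof}

\head{Placing the wires and walls.}
Take an instance of the coloring problem. Add an auxiliary left node $u^*$ and an auxiliary right node $v^*$. Add a link $(u,v^*,j)$ for each original left node $u$ and each $j\notin L(u)$. Add a link $(u^*,v,j)$ for each original right node $v$ and each $j\notin L(v)$. Give the nodes positions $c_v=D,2D,\ldots$ with $D=10^7$, left nodes first. Put $\kappa=0$ in case (E) and $\kappa=5$ in case (T). Node $v$ has local coordinates given by
\[
\varphi_v(x,y)=\begin{cases}(c_v+x+\kappa y,\ y)&\text{if $v$ is a left node,}\\ (c_v-x+\kappa y,\ -y)&\text{if $v$ is a right node.}\end{cases}
\]
The boxes $\varphi_v(Z)$ are far apart from each other.

Each original node $v$ gets a wall $\varphi_v(C)$. In case (E) let $C$ be the oval
\[
3x\ge 2y^2-y-18+\tfrac1{50}(x-1)^2 .
\]
It contains $(76,6)$. Its second terminal is the second boundary point on the line through $(1,-3)$ and $(76,6)$, which is rational. In case (T) let $C$ be the triangle with corners
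\[
(11,6),\ (-25,-3),\ (137,-3)\quad\text{at left nodes},\qquad (11,6),\ (-77,-16),\ (55,6)\quad\text{at right nodes},
\]
with second terminal $(11,6)$. Both triangles have their left side on $x=4y-13$, and $\varphi_v$ maps them to triangles as in (T). Conditions (W1)--(W3) follow by substitution.

Each link $(u,v,j)$ gets a wire that uses slot $j$ at $u$ and slot $4-j$ at $v$. Give the links distinct rational shifts $\eta\in(0,\frac18)$. The images of $x=\ell_j(y)+\eta$ under $\varphi_u$ and of $x=\ell_{4-j}(y)+\eta$ under $\varphi_v$ are lines
\[
x=a+sy\qquad\text{and}\qquad x=b-sy,\qquad\text{where } s=\kappa+j-2 .
\]
The terminals are the points of these lines at local heights $h_j$ and $h_{4-j}$. At $u^*$ and $v^*$ we use local height $6$ instead. Let $h$ and $h'$ be the actual heights of the two terminals.

In case (E) the wire is the oval
\[
(x-a-sy)(x-b+sy)+(s^2+100)(y-h)(y-h')\le0 .
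\]
Both terminals lie on its boundary. For $|y|\le20$ the lines are more than $D/2$ apart and the last term is less than $10^5$ in absolute value. So at these heights the boundary is within $\frac18$ of the lines. In case (T) the wire is the triangle bounded by the two lines and the base $y=-20-s-\eta$. In both cases we have a gadget at each original node, in its local coordinates. A wire that does not end at a node either contains its box or misses it.

The wires and walls are pseudo-disks. In case (E) they are distinct ovals. In case (T), a wire meets the box of a wall in the whole box, in a half-plane, or not at all, and no sides are collinear. For two wires $\Delta,\Delta'$, let $\Delta'$ have the higher base. Then its sides are at least as steep as those of $\Delta$. So if $\Delta'$ reaches the line of a slanted side of $\Delta$ or goes beyond it, then its apex does. Hence $\partial\Delta'\setminus\Delta$ is connected, and the pair is $2$-intersecting.

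\head{The cross.}
Choose an integer $X\ge100$, linear in the number of nodes, such that all wires and walls lie in the interior of $W=[-X,X]^2$. We add two convex regions $A$ and $B$, with terminals on their boundaries, that have the following properties.
\begin{enumerate}[label=(K\arabic*)]
\item $\partial A$ and $\partial B$ meet in four points. Both $A$ and $B$ are $2$-intersecting with every wire and wall.
\item Both contain the rectangle $\Pi=[-X,X]\times[-5,5]$, and $\partial B\cap W\subset\{5<y<6\}$.
\item $A$ has a terminal $z$ with $x<-X$ in the interior of $B$, and a terminal $z'\notin B$ with $x>X$. The terminals of $B$ lie outside $A\cup W$.
\item If $w\in A$ has $|x|\le X$ and $|y|\ge6$, then $w\notin B$ and the segment $wz'$ crosses the segment between the terminals of $B$.
\end{enumerate}

In case (T) let
\[
A=\Bigl\{-5\le y\le 2X-\tfrac{|x-8X^2|}{16X}\Bigr\},\qquad
B=\Bigl\{-2X\le y\le 2X+\tfrac{11}2-\tfrac{|x-8X^2|}{4X}\Bigr\}.
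\]
Let $z=(-2X,-5)$ and let $z'$ be the right corner of $A$. The terminals of $B$ are its apex and the midpoint of its base. The triangles have a common axis $x=8X^2$. The triangle $B$ sticks out of $A$ at the top and bottom, and $A$ sticks out of $B$ on the left and right. Within $W$ their boundaries are the lines $y=-5$ and $y=\frac{11}2+\frac{x}{4X}$. This gives (K1)--(K3). In (K4) the segment $wz'$ meets the axis inside $A$, and hence between the terminals of $B$.

In case (E) let $A$ be the oval with lowest point $z'=(X^4,-X^2)$ whose boundary passes through $z=(-2X,-\frac{11}2)$. Let $B$ be the ellipse
\[
\frac{x^2}{X^{10}}+\frac{(y+X-\frac{11}2)^2}{X^2}\le1,
\]
with the ends of its major axis as terminals. The slope of $\partial A$ at $z$ is less than $3/X^2$ in absolute value. So over $[-2X,X]$ the lower boundary of $A$ lies in $\{-6<y<-5\}$, while its upper boundary is far above $W$. Over the same range the upper boundary of $B$ lies in $\{5<y<6\}$ and its lower boundary is below $W$. Below the height of $z$, the oval $A$ lies within $-2X\le x\le 2X^4+2X$, so it contains neither terminal of $B$. This gives (K2) and (K3). In (K4) the segment $wz'$ meets the line of the major axis inside $A$, and hence between the terminals of $B$.

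It remains to check (K1) in case (E). Both the upper and the lower half of $\partial B$ enter and leave $A$, which gives four common points, and two distinct ellipses have no more. The oval $A$ is $2$-intersecting with the other ovals. Within $W$, the boundary of $B$ is a graph $y=g(x)$ with $|g''|\le2X^{-9}$. The upper and lower boundaries of an oval in $W$ have second derivatives at least $1/(10X)$ in absolute value. So the map $(x,y)\mapsto(x,y-g(x))$ keeps such an oval strictly convex and straightens $\partial B\cap W$. Hence the oval and $B$ are $2$-intersecting.

\head{Proof of Theorem~\ref{thm:hard}:}
The instance has the required shapes, intersection pattern and terminals. It has rational coordinates and is computed in polynomial time. We show that connectors exist if and only if the original nodes have a valid coloring.

Suppose that connectors exist. The connector $\gamma_A$ contains no point $w$ as in (K4). Otherwise the two segments in (K4) would be a cross of $A$ and $B$, and $\gamma_A$ would meet $\gamma_B$ by Lemma~\ref{lem:basic}(i). So $\gamma_A$ traverses $W$ from left to right within $\{|y|<6\}$. Consequently no connector of a wire reaches both $\{y\ge6\}$ and $\{y\le-6\}$.

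By Lemma~\ref{lem:sound}, each original left node has a color $j$ such that the connectors of all its links of color $j$ reach $\{y\ge6\}$. Each original right node has a color for which they all reach $\{y\le-6\}$. Assign these colors. They belong to the lists, because a wire to $v^*$ has a terminal at height $-6$ and a wire from $u^*$ has one at height $6$. No link $(u,v,j)$ has both ends colored $j$, so the coloring is valid.

Conversely, take a valid coloring. Label the wire of $(u,v,j)$ up if $u=u^*$ or $u$ has color $j$, and down otherwise. Wires to $v^*$ are then down. At a left node of color $j$, all wires in slot $j$ are up. At a right node of color $j$, all wires in slot $4-j$ are down, which means up in its local coordinates. So Lemma~\ref{lem:complete} applies at every original node. It gives pairwise disjoint arcs in $\Pi$, each of which meets $\partial\Pi$ in one end only. Hence some arc through the interior of $\Pi$ from $(-X,0)$ to $(X,0)$ avoids them all. Extend it by segments to $z$ and $z'$, and call the result $\gamma_A$.

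The arc $\gamma_A$ is a harmless obstacle for the remaining regions. Both terminals of an up wire lie in its convex part $\{y\ge5\}$ or are joined to that part by our arcs, and this part misses $\gamma_A$. Down wires and walls are treated in the same way, with $\{y\le-5\}$ where appropriate. The set $\gamma_A\cap B$ is an arc with only one point on $\partial B$, so it does not disconnect $B$. The remaining regions are pseudo-disks, and none of their terminals lies on two of their boundaries. Corollary~\ref{cor:closed}(i) now provides all the other connectors.
\hfill$\Box$

\medskip
The number $n$ of regions is linear in the size of the formula. By~\cite{IPZ}, the Exponential Time Hypothesis therefore rules out running time $2^{o(n)}$ for these instances.

\section{Tubes}\label{sec:tubes}

A \emph{tube} is the convex hull of two vertical segments. A set of tubes is \emph{solvable} if there are pairwise disjoint paths, one in each tube, joining its two segments. This variant is raised in~\cite{KU}. Silveira, Speckmann and Verbeek~\cite{SSV} conjecture that, for some absolute constant, every unsolvable set has an unsolvable subset of at most that size. A gadget with many slots shows that this is false.

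\begin{theorem}\label{thm:tubes}
For every $k\ge2$ there is an unsolvable set of $k+1$ tubes all of whose proper subsets are solvable, even with $x$-monotone paths.
\end{theorem}
\begin{proof}
For $j=0,\ldots,k+1$ let $g_j(x)=x^2-(x-j)^2$, which is linear in $x$, and let $x_j=j+\frac34$. Then
\begin{equation}\label{eq:tube}
g_{j+1}(x_j)=g_j(x_j)+\tfrac12,\qquad g_i(x_j)<g_j(x_j)\quad\text{for } i\notin\{j,j+1\}.
\end{equation}
Let $H$ be large. For $1\le j\le k$ the tube $U_j$ has the segments
\[
\{-j\}\times[g_j(-j),H]\qquad\text{and}\qquad\{x_j\}\times[g_j(x_j),g_j(x_j)+\tfrac14].
\]
The tube $U_0$ has the segments $\{x_0\}\times[g_{k+1}(x_0),0]$ and $\{x_{k+1}\}\times[g_{k+1}(x_{k+1}),H]$.

Suppose that there is a solution, and let $\sigma$ be the path of $U_0$. We show for $j=k+1,k,\ldots,1$ that $\sigma$ has no point with $x\le x_j$ and $y<g_j(x)$. For $j=k+1$ this holds because $\sigma\subset U_0$. Assume it for $j+1$. By~\eqref{eq:tube}, $\sigma$ misses the right segment of $U_j$ and the ray below it. So, starting from its right end, $\sigma$ can enter the slab $-j\le x\le x_j$ only above that segment. Within the slab, the path of $U_j$ separates these entry points from the points below $g_j$. This proves the statement for $j$. For $j=1$ it is contradicted by the left end of $\sigma$, whose height is at most $0<g_1(x_0)$.

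Now delete any tube $U_m$ and order the others as $U_{m+1},\ldots,U_{m+k}$, with indices modulo $k+1$. Give $U_j$ its $x$-range as interval and $x_j$ as special point. Give it the function $l_j=g_j$ if $j\ge1$, and let $l_0=\max\{0,g_{k+1}\}$. By~\eqref{eq:tube}, $l_i(x_j)<l_j(x_j)$ unless $i\equiv j$ or $i\equiv j+1$. Since $U_{j+1}$ never precedes $U_j$, Lemma~\ref{lem:mono} applies. It gives disjoint piecewise linear graphs $y=f_j(x)$, each on or above the lower side of its tube. They do not depend on $H$, and $(x_j,f_j(x_j))$ lies on the segment of $U_j$ at $x_j$. So for large $H$ they also lie on or below the upper sides.
\end{proof}

\section{Conclusions}

For simply connected regions, connectors exist for all terminal sets exactly when no two regions cross. A single crossing pair makes the decision problem NP-complete, already for ellipses and for isosceles triangles with horizontal bases.

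For regions with holes, Theorem~\ref{thm:free} is a characterization only when obstacles are allowed. We do not know how hard it is to decide whether such a family has connectors for all terminal sets without obstacles. We have also not bounded the complexity of the connectors that our proof constructs. Finally, Theorem~\ref{thm:tubes} rules out solving the tube problem by testing subsets of bounded size, but it leaves the complexity of that problem open.

\end{document}
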